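# Cutoff for a simple symmetric exclusion process driven by an asymmetric tracer particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a ring of $L$ sites, one tracer particle hops with rates $p>q\ge 0$ among particles performing symmetric exclusion. Ayyer found the steady state of this process exactly. We determine when his formula becomes valid. At every density and every bias, the process seen from the tracer reaches the steady state abruptly, at time
$$\frac{L^2\log L}{2\theta^2+v^2/2}+O(L^2\log\log L).$$
Here $v/L$ is the asymptotic speed of the tracer, and $\theta\in(\pi,2\pi)$ solves an explicit trigonometric equation. The proof writes the steady state as a log-concave mixture of multinomial laws, which gives a logarithmic Sobolev inequality of diffusive order. We also prove the limiting formulas for the speed and the density profile.

## 1. Introduction

We study symmetric exclusion on a ring in which a single particle, the *tracer*, is driven. The model goes back to the work of Ferrari, Goldstein and Lebowitz [FGL85] on the Einstein relation. On $\mathbb Z$, Landim, Olla and Volchan [LOV98] proved a law of large numbers for the tracer. Grabsch and Bénichou [GB26] recently gave a hydrodynamic treatment of general single files in terms of the gaps between particles.

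On the ring, the steady state factorizes over the gaps [Eva96, CMP17]. Ayyer [Ayy20] computed its weights, partition function, currents and density profile, and derived their large-$L$ behaviour heuristically. Lobaskin and Evans [LE20] treated one or several totally asymmetric tracers. They argued from a scaling ansatz that the dynamic exponent is $2$, and asked for exact dynamical results. We know of no earlier estimate of the mixing time for $p\ne q$.

Much more is known without the drive. Lacoin [Lac16] established cutoff for symmetric exclusion on the ring at time $L^2\log L/(8\pi^2)$, and Hermon, Kozma and Salez [HKS26] proved cutoff on a wide class of graphs. Cutoff also holds on a segment with reservoirs [GJMM21, Tra23]. In all these models the mean occupations satisfy closed linear equations. The driven process has no such closure, and it is irreversible.

We strengthen Ayyer's theorem from a statement about $t=\infty$ to a sharp statement about finite times. From every initial configuration, his formula gives the law of the environment up to a vanishing total variation error soon after an explicit time. Shortly before that time it fails for some initial configuration.

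Several ideas in the proof come from earlier work:

- Relative entropy and a logarithmic Sobolev inequality are combined to prove cutoff in [GJMM21].
- The splitting of entropy over blocks follows the two-scale method of [GOVW09].
- Our transport lemma adapts arguments of Klartag [Kla14] and Cordero-Erausquin [CE02].
- The lower bound uses Wilson's test function method [Wil04].

Section 2 defines the model and states the results. Section 3 proves the mixture formula and the logarithmic Sobolev inequality. Section 4 treats the density profile and block estimates. The relaxation modes are computed in Section 5, and cutoff is proved in Section 6.

## 2. Model definition and statement of results

Fix $p>q\ge0$ and $\rho\in(0,1)$. The ring has $L$ sites. It carries the tracer, $n=\rho L+O(1)$ other particles and $m=L-n-1$ vacancies. An ordinary particle jumps to each vacant neighbouring site at rate $1$. The tracer does so at rate $p$ to the right and $q$ to the left.

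Label the particles $0,\dots,n$ from the tracer rightwards, and let $\eta_i$ be the number of vacancies just ahead of particle $i$. The vector $\eta$ is the *environment process*. A nonempty gap $i$ passes a vacancy to each of the gaps $i\pm1\in\{0,\dots,n\}$ at rate $1$. In addition, a nonempty gap $0$ passes one to gap $n$ at rate $p$, and a nonempty gap $n$ passes one to gap $0$ at rate $q$.

By [Ayy20, Theorem 2.4], the steady state is
$$\pi(\eta)=\frac1{h_m}\prod_{i=0}^n a_i^{\eta_i},\qquad a_i=\alpha+i,\qquad \alpha=\frac{1+nq}{p-q},\tag{2.1}$$
where $h_m$ is the normalization. Let $d_L(t)$ be the total variation distance between $\pi$ and the law of $\eta$ at time $t$, maximized over initial configurations.

Define $v>0$ by
$$\frac1\rho=\frac{pv}{p-q}+\frac{v}{e^v-1}.\tag{2.2}$$
The right side increases from $1$ to $\infty$, so $v$ is unique. It equals $(p-q)y_0$ in the notation of [Ayy20]. Put
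$$\Delta(z)=(pe^{v/2}+qe^{-v/2})\cos z-\frac v2\,(pe^{v/2}-qe^{-v/2})\frac{\sin z}{z}-(p+q).\tag{2.3}$$
By Lemma 5.1, $\Delta$ has exactly one zero $\theta$ between $\pi$ and $2\pi$. Set
$$\lambda=\theta^2+\frac{v^2}4,\qquad t_L=\frac{L^2\log L}{2\lambda}.$$

**Theorem 2.1.** *There is a constant $C$ such that, for large $L$,*
$$d_L(t_L-CL^2\log\log L)\ge1-\frac C{\log L},\qquad d_L(t_L+CL^2\log\log L)\le\frac C{\log L}.$$

The theorem concerns the environment process. It applies equally to the process on the ring, with the maximum taken over translation invariant initial laws, because the tracer position is then uniform and independent of $\eta$. We make no claim about the position of a tracer started at a given site.

The next two results concern a family of measures that is stable under restriction to intervals of gaps. For any $\alpha\ge1/p$, $n\ge1$ and $m\ge0$, let $\nu$ be the law $h_m^{-1}\prod_i a_i^{\eta_i}$, with $a_i=\alpha+i$, on vectors of total $|\eta|=m$.

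For $U\in[0,1]^n$, let $D_0,\dots,D_n$ be the lengths of the intervals into which the points $U_i$ cut $[0,1]$, from left to right. Put
$$S=a_n-\sum_{i=1}^nU_i,\qquad w_j=\frac{a_jD_j}{S}.$$

**Theorem 2.2.** *Let $U$ have the log-concave law $\gamma$ with density proportional to $S^m$. Then $w$ is a probability vector. If, given $U$, the vector $\eta$ is multinomial with parameters $(m,w)$, then $\eta$ has law $\nu$. Given $\eta$, the vector $D$ is Dirichlet with parameters $\eta_j+1$. Moreover $h_m=\binom{m+n}{n}\int S^m\,dU$.*

The last identity is a case of the Hermite–Genocchi formula. Mixture representations of other nonequilibrium steady states appear in [CFG+24].

Write $\operatorname{Ent}_\nu f=E_\nu[f\log (f/E_\nu f)]$ and let $e_i$ denote the unit vectors. Define
$$\mathcal D(g)=\sum_{i=1}^n\sum_{|\xi|=m-1}\nu(\xi+e_{i-1})\big(g(\xi+e_i)-g(\xi+e_{i-1})\big)^2 .$$

**Theorem 2.3.** *For each $\kappa$ there is $C=C(\kappa,p)$ such that, whenever $\alpha\ge1/p$, $m\le\kappa n$ and $f\ge0$,*
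$$\operatorname{Ent}_\nu f\le Cn^2\,\mathcal D(\sqrt f)+Ce^{-n/2}E_\nu f .$$

Inequalities of this order are known for the uniform measure [LY98] and for inhomogeneous zero-range processes with growing rates [Jan06]. Neither result covers $\nu$.

Finally, let $\tau_j$ be the occupation of the site at distance $j$ ahead of the tracer.

**Proposition 2.4.** *In the steady state, the speed of the tracer is $(v+o(1))/L$. For $0<x<1$,*
$$E_\pi\,\tau_{\lfloor xL\rfloor}\to\frac{\rho v\,e^{-vx}}{1-e^{-v}}.$$

This is the profile predicted in [Ayy20, LE20]. By Theorem 2.1, it holds from every initial configuration at all times after $t_L+CL^2\log\log L$. The tracer current per bond is asymptotic to $v/L^2$, so the factor $e^\rho$ in the heuristic estimate of [Ayy20, Section 4] should be removed.

Throughout, $c$ and $C$ are positive constants that may change from line to line and do not depend on $L$.

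## 3. Steady state

*Proof of Theorem 2.2.* Since $\sum_j jD_j=\sum_i(1-U_i)$, we have $S=\sum_ja_jD_j$, so $w$ is a probability vector. Under Lebesgue measure, $D$ is uniform on the simplex. Now
$$S^m\,\mathbb P(\eta\mid U)=m!\prod_j\frac{(a_jD_j)^{\eta_j}}{\eta_j!}$$
is proportional to the stated Dirichlet density. Its integral over $U$ is $\binom{m+n}n^{-1}\prod_j a_j^{\eta_j}$. All the claims follow. ∎

Theorem 2.3 is trivial for $m=0$, so let $m\ge1$. Given $U$, let $\xi$ be multinomial with parameters $(m-1,w)$. Write $\mathrm{Dir}_\xi$ for the Dirichlet law with parameters $\xi_j+1$. The same integral gives, for any event $\mathcal A$ depending on $D$,
$$E_\gamma\Big[\mathbf 1_{\mathcal A}\,\frac{a_j}{S}\,\mathbb P(\xi\mid U)\Big]=\frac{m+n}{m}\,\nu(\xi+e_j)\,\mathrm{Dir}_\xi(\mathcal A).\tag{3.1}$$

From now on $\mathcal A=\{S\ge sa_n\}$. Outside $\mathcal A$ we have $\sum_{j\ge n/2}D_j<2s$. Under $\mathrm{Dir}_\xi$ with $|\xi|\le m$, this sum is $\mathrm{Beta}(k,k')$ with $k\ge n/2$ and $k+k'\le m+n+1$. We may therefore fix $s=s(\kappa)$ so that
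$$\mathrm{Dir}_\xi(\mathcal A^c)\le2^{m+n}(2s)^{n/2}\le e^{-n}\qquad(|\xi|\le m).\tag{3.2}$$
In particular $\gamma(\mathcal A^c)\le e^{-n}$.

We first treat a single vacancy.

**Lemma 3.1.** *For $G_0,\dots,G_n\ge0$, put*
$$e(G)=\sum_{i=1}^n\frac{a_{i-1}}S(G_i-G_{i-1})^2,\qquad \bar G=\Big(\sum_j w_jG_j^2\Big)^{1/2}.$$
*Then $\operatorname{Ent}_w(G^2)\le Cn\,e(G)$ and $\sum_j(G_j-\bar G)^2\le Cn^2e(G)$, uniformly in $U$.*

*Proof.* By Cauchy–Schwarz, $(G_j-G_n)^2\le R_j\,e(G)$, where $R_j=S\sum_{i=j}^{n-1}1/a_i$. We have $S\le a_n$, and $\alpha\ge1/p$ gives $a_i\ge c\,a_n(i+1)/n$. Hence
$$\sum_jR_j\le Cn^2,\qquad \sum_jw_jR_j^2\le\sum_jD_j\Big(\sum_{i\ge j}\sqrt{a_n/a_i}\Big)^2\le Cn^2 .$$
So $g=G-G_n$ satisfies $\sum_jg_j^2\le Cn^2e(G)$ and $\|g\|^2_{L^4(w)}\le Cn\,e(G)$. The second claim follows, since $|\bar G-G_n|\le\|g\|_{L^2(w)}$.

For the first claim, Rothaus's lemma [BGL14, Lemma 5.1.4] gives $\operatorname{Ent}_w(G^2)\le\operatorname{Ent}_w(g^2)+2E_wg^2$. By Jensen's inequality,
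$$\operatorname{Ent}_w(g^2)\le2E_wg^2\,\log\big(\|g\|_4^2/E_wg^2\big)\le\|g\|_4^2.\qquad∎$$

We next treat the variables $U$. Put $\omega(x)=\min(x^2,|x|)$.

**Lemma 3.2.** *For large $n$ and every positive Lipschitz function $F$ on the cube with $E_\gamma F=1$,*
$$\operatorname{Ent}_\gamma F\le C\sum_iE_\gamma\big[F\,\omega(\partial_iF/F)\big]+ne^{-n}.$$

*Proof.* Write $\gamma=e^{-\Psi}dU$, with $\Psi$ convex. Let $x\mapsto x+\delta(x)$ be the Knothe map from $\gamma$ to $F\gamma$. It is built by transporting the successive conditional laws monotonically. Thus $\delta_i$ is $C^1$ in $x_i$, it vanishes at $x_i\in\{0,1\}$, and
$$e^{-\Psi(x)}=(Fe^{-\Psi})(x+\delta)\prod_i(1+\partial_i\delta_i).$$
Take logarithms, use convexity, and integrate by parts in each $x_i$. This gives
$$\operatorname{Ent}_\gamma F\ge\sum_iE_\gamma\big[\delta_i\partial_i\Psi-\log(1+\partial_i\delta_i)\big]=\sum_iE_\gamma\big[\partial_i\delta_i-\log(1+\partial_i\delta_i)\big].$$

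Consider a line in direction $i$ and a point on it. On one side of this point, the total increment of $\delta_i$ is $-|\delta_i|$. The function $t-\log(1+t)$ is convex, nonnegative, and at least $t^2/2$ for $t\le0$. By Jensen's inequality, the Lebesgue integral of the last bracket along the line is therefore at least $\frac12\sup\delta_i^2$.

If the line meets $\mathcal A$, then $S\ge sn/2$ on it, so $S^m$ varies along it by a factor at most $R=e^{2\kappa/s}$. On the other lines we use $|\delta_i|\le1$. Hence
$$E_\gamma|\delta|^2\le2R\operatorname{Ent}_\gamma F+ne^{-n}.\tag{3.3}$$

The inverse map $y\mapsto y+\tilde\delta(y)$ is the Knothe map from $F\gamma$ to $\gamma$, and $E_{F\gamma}|\tilde\delta|^2=E_\gamma|\delta|^2$. Its Jacobian identity and convexity give
$$\operatorname{Ent}_\gamma F\le\sum_iE_{F\gamma}\big[\partial_i\tilde\delta_i-\tilde\delta_i\partial_i\Psi\big]=-\sum_iE_{F\gamma}\big[\tilde\delta_i\,\partial_iF/F\big].$$
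For $|t|\le1$ we have $|tx|\le t^2/(4R)+R\,\omega(x)$. Apply this to each term and use (3.3). ∎

*Proof of Theorem 2.3.* For bounded $n$, the smallest value of $\nu$ is bounded below and the claim is trivial. So assume that $n$ is large, $f>0$ and $E_\nu f=1$. Put $F(U)=E[f(\eta)\mid U]$. Then
$$\operatorname{Ent}_\nu f=E_\gamma\operatorname{Ent}(f\mid U)+\operatorname{Ent}_\gamma F .$$
Let $\mathcal E(U)=E\big[e\big(\sqrt{f(\xi+e_\cdot)}\big)\mid U\big]$. By (3.1),
$$mn\,E_\gamma\mathcal E=n(m+n)\,\mathcal D(\sqrt f)\le Cn^2\mathcal D(\sqrt f).\tag{3.4}$$

Given $U$, the vector $\eta$ counts $m$ independent samples from $w$. Tensorization of entropy and Lemma 3.1 give $\operatorname{Ent}(f\mid U)\le Cmn\,\mathcal E$. By (3.4), this settles the first term.

For the second term we use Lemma 3.2. By symmetry we may take $U_1<\dots<U_n$. Put $F_j=E[f(\xi+e_j)\mid U]$, so that $F=\sum_jw_jF_j$. Differentiating the multinomial weights gives
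$$\partial_iF=\frac mS\big(a_{i-1}F_{i-1}-a_iF_i+F\big)=\frac mS\big(a_{i-1}(F_{i-1}-F_i)+F-F_i\big).\tag{3.5}$$

Let $G_j=\sqrt{F_j}$. Then $\bar G=\sqrt F$, and $e(G)\le\mathcal E$ by the triangle inequality in $L^2$. Write
$$b_i=a_{i-1}/S,\qquad d_i=|G_i-G_{i-1}|,\qquad r_i=|G_i-\bar G|.$$
We have $|F_i-F_{i-1}|\le d_i(2\bar G+r_i+r_{i-1})$ and $|F-F_i|\le r_i(2\bar G+r_i)$. Hence $|\partial_iF|\le\bar Gx_i+y_i$, where
$$x_i=2m\big(b_id_i+r_i/S\big),\qquad y_i=m\big(b_id_i(r_i+r_{i-1})+r_i^2/S\big).$$

For $x,y\ge0$ we have $\omega(x+y)\le4x^2+2y$. On $\mathcal A$ we have $b_i\le C$ and $1/S\le C/n$. So on $\mathcal A$,
$$F\,\omega(\partial_iF/F)\le4x_i^2+2y_i\le C\Big(mn\,b_id_i^2+\frac mn\,(r_i^2+r_{i-1}^2)\Big).$$
By Lemma 3.1 the sum over $i$ is at most $Cmn\,\mathcal E$, and (3.4) applies again.

On $\mathcal A^c$ we use $\omega(x)\le|x|$ and the first form of (3.5). By (3.1) and (3.2),
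$$E_\gamma[\mathbf 1_{\mathcal A^c}\,ma_jF_j/S]\le(m+n)e^{-n}.$$
Also $E_\gamma[\mathbf 1_{\mathcal A^c}\,mF/S]\le pme^{-n}$, because $S\ge1/p$. The total contribution of $\mathcal A^c$ is thus at most $Cn^2e^{-n}$. ∎

## 4. Density profile and block estimates

We return to the steady state (2.1). For $u\in[0,1]$, put
$$\varphi(u)=\rho v\Big(u+\frac q{p-q}\Big),\qquad x(u)=\frac1v\log\frac{1-\varphi(0)}{1-\varphi(u)}.$$
Equation (2.2) gives $1-\varphi(0)=\rho v/(1-e^{-v})$ and $x(1)=1$. Also $x'=\rho/(1-\varphi)$, so $\int_0^1(1-\varphi)^{-1}du=1/\rho$.

Choose $\zeta\in(0,1/a_n)$ so that the numbers $\varphi_i=\zeta a_i$ satisfy $\sum_i(1-\varphi_i)^{-1}=L$. Comparing this sum with the integral gives
$$\zeta=v/L+O(L^{-2}),\qquad\varphi_i=\varphi(i/n)+O(1/L),\qquad c(i+1)/n\le\varphi_i\le1-c .$$
Let $P$ be the product of the geometric laws $(1-\varphi_i)\varphi_i^k$, with means $\bar\eta_i=\varphi_i/(1-\varphi_i)$. Then $\sum_i\bar\eta_i=m$ and $\pi=P(\,\cdot\mid|\eta|=m)$.

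**Lemma 4.1.** *Consider at most $L$ independent geometric variables $\eta_i$ with parameters bounded away from $1$.*

(a) *Suppose $|g_i(k)|\le b_i(1+k)$, where $\sum_i b_i^2\le\sigma^2$ and $\max_i b_i\le b$. Then $Z=\sum_i(g_i(\eta_i)-Eg_i(\eta_i))$ satisfies*
$$\mathbb P(|Z|>x)\le2e^{-c\min(x^2/\sigma^2,\,x/b)},\qquad E\,e^{c\min(Z^2/\sigma^2,\,\sigma^2/b^2)}\le2 .$$

(b) *If the sum $M$ of the variables has integer mean $k$, then $\mathbb P(M=k)\ge cL^{-2}$.*

*Proof.* Part (a) is Bernstein's inequality [Ver18, Section 2.8] and its integrated form.

For (b), suppose $\mathbb P(M=k)<1/2$. Then $E(M-k)_+=E(M-k)_-\ge1/4$. Values farther than $R=8\operatorname{Var}M\le CL$ from $k$ contribute at most $1/8$ to either mean. So on each side of $k$ some value has probability at least $1/(8R^2)$. The law of $M$ is log-concave, hence unimodal, and the claim follows. ∎

In particular,
$$\pi\le CL^2P.\tag{4.1}$$

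*Proof of Proposition 2.4.* By (2.1), $\pi(\eta_i>0)=a_ih_{m-1}/h_m$. Since $pa_0-qa_n=1$, the speed is $h_{m-1}/h_m$. By (4.1) and Lemma 4.1(a), the mean number of nonempty gaps is $\sum_i\varphi_i+o(L)$. Hence $h_{m-1}/h_m\sim\zeta\sim v/L$.

The same bounds place particle $i$ at distance $Lx(i/n)+o(L)$ from the tracer, uniformly in $i$, with probability tending to $1$. So the mean profile converges weakly to $\rho/x'=(1-\varphi(0))e^{-vx}$. Moving a particle away from the tracer lowers the weight (2.1), so $E_\pi\tau_j$ is nonincreasing in $j$. The convergence is therefore pointwise on $(0,1)$. ∎

For the rest of the paper put $\Lambda=\log L$ and $\varepsilon=\Lambda^{-8}$. For a law $\mu=f\pi$, write
$$H=\operatorname{Ent}_\pi f,\qquad I=L^2\mathcal D(\sqrt f).$$
Call $\mu$ *tame* if $f\le e^{\varepsilon L}$. We will use the bound $\min\pi\ge e^{-CL\Lambda}$ and the entropy inequality $E_\mu W\le H+\log E_\pi e^W$.

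For a vector $u$, put $Y_u=\sum_iu_i(\eta_i-\bar\eta_i)$. This vanishes on the state space when $u$ is constant.

**Lemma 4.2.** *Fix $b,\sigma>0$. Suppose $\max_i|u_i|\le b$, $\sum_i u_i^2\le\sigma^2L$, and $\mu$ is tame. Then $E_\mu Y_u^2\le C\sigma^2L(H+\Lambda)$ for large $L$, with $C$ independent of $b$ and $\sigma$.*

*Proof.* Let $W=\min\big(Y_u^2/(\sigma^2L),\,\sigma^2L/b^2\big)$. By (4.1) and Lemma 4.1(a), $E_\pi e^{cW}\le CL^2$, so $E_\mu W\le C(H+\Lambda)$. The truncation is active with $\mu$-probability at most $CL^2e^{\varepsilon L-c\sigma^2L/b^2}$. This is negligible, since $|Y_u|\le2bL$. ∎

Let $2\le K\le\lceil\Lambda^2\rceil$ and $\ell=n/K$. Divide the gaps into blocks $B_b=\{i:(b-1)\ell\le i<b\ell\}$ for $1\le b\le K$, adding $i=n$ to the last block. Let $M_b$ be the number of vacancies in $B_b$, and let $\bar M_b$ be its mean under $P$. Put
$$Q=\sum_b\min\big((M_b-\bar M_b)^2/\ell,\ \ell\big).$$
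Let $H_K$ be the $\mu$-average of the relative entropy of $\mu(\cdot\mid M)$ with respect to $\pi(\cdot\mid M)$. Call $M$ *good* if $Q\le C_1\varepsilon L$, where $C_1$ is a large constant.

**Lemma 4.3.** *For tame $\mu$ the following hold, with constants independent of $K$.*

(a) *$E_\mu Q\le C(H+K+\Lambda)$, and $M$ is good except with $\mu$-probability at most $e^{-\varepsilon L}$.*

(b) *$H_K\le CK^{-2}I+1$.*

(c) *For each good $M$ there is a product geometric law $\tilde P$, with parameters $\tilde\varphi_i\le1-c$, such that $\pi(\cdot\mid M)=\tilde P(\cdot\mid M)$ and*
$$\tilde P(M)\ge L^{-CK},\qquad\sum_i(\tilde\varphi_i-\varphi_i)^2\le CQ .$$
*Moreover $-\log\pi(M)\le CK(Q+\Lambda)$.*

*Proof.* (a) By (4.1) and Lemma 4.1(a), $E_\pi e^{cQ}\le CL^22^K$. The entropy inequality gives the first claim. Markov's inequality and tameness give the second.

If $M$ is good, then $Q<\ell$, so no truncation is active in $Q$. Moreover
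$$|M_b-\bar M_b|\le C\ell\sqrt{\varepsilon K}=o(\ell/K),\qquad \bar M_b\ge\sum_{i\in B_b}\varphi_i\ge c\ell/K .$$
In particular $0<M_b\le C\ell$.

(b) The law $\pi(\cdot\mid M)$ is a product over the blocks of measures of the form $\nu$, with $\alpha$ replaced by $\alpha+\min B_b$. For good $M$, apply Theorem 2.3 in each block and tensorize. After averaging over $M$, this contributes at most $C\ell^2\mathcal D(\sqrt f)+CKe^{-c\ell}$. The other values of $M$ contribute at most $CL\Lambda e^{-\varepsilon L}$.

(c) Put $\tilde\varphi_i=t_b\varphi_i$ on $B_b$, with $t_b$ chosen so that the mean of the block is $M_b$. Since $\varphi_i$ is positive and affine in $i$,
$$|M_b-\bar M_b|\ge|t_b-1|\sum_{i\in B_b}\varphi_i\ge\frac{|B_b|}2\max_{i\in B_b}|\tilde\varphi_i-\varphi_i| .\tag{4.2}$$
This gives both bounds on $\tilde\varphi$. Lemma 4.1(b) gives the bound on $\tilde P(M)$.

The function $\log(d\tilde P/dP)$ is affine in the block totals, so the two laws agree once these totals are fixed. Its value at $M$ equals its mean under $\tilde P$, which is the relative entropy of $\tilde P$ with respect to $P$. For one geometric variable this entropy is at most
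$$\frac{(\tilde\varphi_i-\varphi_i)^2}{\varphi_i(1-\varphi_i)(1-\tilde\varphi_i)}.\tag{4.3}$$
By (4.2), the sum over $i$ is at most $C\sum_b(M_b-\bar M_b)^2/\sum_{i\in B_b}\varphi_i\le CKQ$. Hence $\pi(M)\ge P(M)\ge L^{-CK}e^{-CKQ}$. ∎

The error made by linearizing the jump rates is
$$V_i=\mathbf 1_{\{\eta_i>0\}}-\varphi_i-(1-\varphi_i)^2(\eta_i-\bar\eta_i).$$

**Lemma 4.4.** *Suppose $|\beta_i|\le C$ and $\mu$ is tame. Then $X=\sum_i\beta_iV_i$ satisfies*
$$E_\mu X^2\le CL\big(\Lambda^{-4}(H+I)+\Lambda^3\big).$$

*Proof.* Take $K=\lceil\Lambda^2\rceil$ and a good $M$. Direct calculation gives
$$\tilde EV_i=-\frac{(\tilde\varphi_i-\varphi_i)^2}{1-\tilde\varphi_i},$$
so $|\tilde EX|\le CQ$. Put $Z=X-\tilde EX$. On the state space, $|X|$ and $|Z|$ are at most $CL$. Lemmas 4.1(a) and 4.3(c) therefore give $E_\pi[e^{cZ^2/L}\mid M]\le2L^{CK}$.

Apply the entropy inequality given $M$, and use $Q^2\le C_1\varepsilon LQ$ for good $M$. We obtain
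$$E_\mu X^2\le CL(H_K+K\Lambda)+C\varepsilon L\,E_\mu Q+CL^2e^{-\varepsilon L}.$$
Parts (a) and (b) of Lemma 4.3 complete the proof. ∎

## 5. Relaxation modes

The slow observables come from the non-self-adjoint eigenvalue problem
$$(1-\varphi(u))^2\psi''(u)=-\rho^2\lambda_k\,\psi(u),\qquad\psi(0)=\psi(1),\qquad q\psi'(0)=p\psi'(1).\tag{5.1}$$

**Lemma 5.1.** *The zeros of $\Delta$ are simple. They are $\pm iv/2$ and $\pm\theta_k$, with one $\theta_k\in(k\pi,(k+1)\pi)$ for each $k\ge1$.*

*Problem (5.1) has smooth real nonconstant eigenfunctions $\psi_k$ with eigenvalues $\lambda_k=\theta_k^2+v^2/4$. Together with the constants, they span a dense subspace of $L^2[0,1]$.*

*Proof.* Put $A=pe^{v/2}+qe^{-v/2}$. Since $p>q$ and $v>0$, we have $A>p+q$. Thus $\Delta(k\pi)=(-1)^kA-(p+q)$ alternates in sign for $k\ge1$, which gives a zero in each stated interval. Substitution shows that $\Delta(\pm iv/2)=0$.

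Consider the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le N\pi$ for a large integer $N$. On its boundary,
$$|A\cos z|-|\Delta(z)-A\cos z|\ge c\cosh(\operatorname{Im}z).\tag{5.2}$$
By Rouché's theorem, $\Delta$ has exactly $2N$ zeros inside. We have already found $2N$, so there are no others and all are simple.

Now substitute $\psi(u)=e^{-vx/2}\chi(x)$ with $x=x(u)$, and write the eigenvalue as $z^2+v^2/4$. Problem (5.1) becomes $\chi''=-z^2\chi$ with
$$\chi(0)=e^{-v/2}\chi(1),\qquad pe^{v/2}\big(\chi'-\tfrac v2\chi\big)(1)-q\big(\chi'-\tfrac v2\chi\big)(0)=0 .$$
The nonzero function
$$\chi_z(x)=\frac{\sin zx+e^{-v/2}\sin z(1-x)}{z}$$
satisfies the first condition. For this function, the left side of the second condition equals $\Delta(z)$. So $z=\theta_k$ gives $\psi_k$, and $z=iv/2$ gives the constants.

Suppose $g\in L^2[0,1]$ is orthogonal to $\chi_z$ at every zero $z$ of $\Delta$. Then $\Delta(z)^{-1}\int_0^1g\chi_z\,dx$ is entire. By (5.2) it is $O(1/N)$ on the boundary of the square, so it vanishes identically. Hence the sine transform of $g(x)+e^{-v/2}g(1-x)$ is zero, and so is this function. Replacing $x$ by $1-x$ gives $g=e^{-v}g$, so $g=0$. ∎

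Note that $\lambda=\lambda_1$ is the smallest of the $\lambda_k$. Define
$$\psi_k^L(i)=\psi_k(i/n)-\frac{\psi_k'(0)\,i}{pn^2},\qquad Y_k=Y_{\psi_k^L}.$$
Let $\mathcal L$ be $L^2$ times the generator of the environment process.

**Lemma 5.2.** *For fixed $k$ we have $\mathcal LY_k=-\lambda_kY_k+W_k$, where for tame $\mu$*
$$E_\mu W_k^2\le CL\big(\Lambda^{-4}(H+I)+\Lambda^3\big).$$
*Moreover $\mathcal L(Y_k^2)-2Y_k\mathcal LY_k\le CL$.*

*Proof.* Let $\mathcal R$ be the generator for a single vacancy. Thus
$$(\mathcal Ru)_0=u_1-u_0+p(u_n-u_0),\qquad(\mathcal Ru)_n=u_{n-1}-u_n+q(u_0-u_n),$$
and $(\mathcal Ru)_i=u_{i+1}-2u_i+u_{i-1}$ otherwise. The weights $\varphi_i$ are invariant for $\mathcal R$, so
$$\mathcal LY_u=L^2\sum_i(\mathcal Ru)_i\big(\mathbf 1_{\{\eta_i>0\}}-\varphi_i\big).$$

Put $\beta_i=-\lambda_k\psi_k^L(i)/(1-\varphi_i)^2$. By Taylor's formula and (5.1), $L^2(\mathcal R\psi_k^L)_i=\beta_i+O(1/L)$ for $0<i<n$.

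At $i=0$ and $i=n$, we use $\psi_k^L(n)-\psi_k^L(0)=-\psi_k'(0)/(pn)$ and $q\psi_k'(0)=p\psi_k'(1)$. The terms of order $1/n$ cancel, so $L^2(\mathcal R\psi_k^L)_i=O(1)$ there. Consequently
$$\mathcal LY_k=-\lambda_kY_k+\sum_i\beta_iV_i+O(1),$$
and Lemma 4.4 applies.

Finally, each jump changes $Y_k$ by $O(1/L)$, and the total jump rate of $\mathcal L$ is $O(L^3)$. This gives the last claim. ∎

The next result shows that finitely many modes account for all the slowly decaying entropy.

**Proposition 5.3.** *There is an integer $J\ge1$, independent of $L$, such that every tame $\mu$ satisfies*
$$8\lambda H\le I+C(y+\Lambda),\qquad\text{where } y=\frac1L\sum_{k=1}^JE_\mu Y_k^2 .$$

*Proof.* Let $K$ be a constant. The relative entropy of the law of $M$ is at most $E_\mu[-\log\pi(M)]$. The chain rule and Lemma 4.3 therefore give
$$H\le CK^{-2}I+CK(E_\mu Q+\Lambda).$$

Fix $\sigma>0$. By Lemma 5.1, the indicator of each interval $[(b-1)/K,b/K]$ is within $\sigma/2$ in $L^2$ of a combination of $1,\psi_1,\dots,\psi_J$, for some $J$. So for large $L$, the indicator of $B_b$ is the same combination of $1,\psi_1^L,\dots,\psi_J^L$, plus a bounded vector $u$ with $\sum_i u_i^2\le\sigma^2L$. Lemma 4.2 gives
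$$E_\mu Q\le CK^2\sigma^2(H+\Lambda)+C_{K,\sigma}\,y .$$
Hence
$$H\le CK^{-2}I+CK^3\sigma^2H+C_{K,\sigma}(y+\Lambda),$$
with $C$ independent of $K$ and $\sigma$. Choose $K$ so that $CK^{-2}\le1/(16\lambda)$, and then $\sigma$ so that $CK^3\sigma^2\le1/2$. ∎

## 6. Cutoff

In this section time is measured in units of $L^2$. Let $\mu_t=f_t\pi$ be the law at time $t$, and let $H,I,y$ refer to $\mu_t$. Write $r(\eta,\eta')$ for the rates of $\mathcal L$. Stationarity of $\pi$ gives
$$H'=-\sum_{\eta,\eta'}\pi(\eta)r(\eta,\eta')\Big[f_t(\eta)\log\frac{f_t(\eta)}{f_t(\eta')}-f_t(\eta)+f_t(\eta')\Big]\le-I.\tag{6.1}$$
Here we used $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ and kept only the moves that appear in $\mathcal D$. Reversibility is not needed. Together with Theorem 2.3, this gives, for every initial law,
$$H(t)\le e^{-ct}H(0)+Ce^{-n/2}.\tag{6.2}$$

For tame laws we can obtain the sharp rate. Put $\Phi=H+\Lambda y$.

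**Proposition 6.1.** *If $\mu_0$ is tame and $0\le t\le\Lambda/\lambda$, then*
$$\Phi(t)+\int_0^te^{-2\lambda(t-s)}I(s)\,ds\le C\big(e^{-2\lambda t}\Phi(0)+\Lambda^5\big).$$

*Proof.* Since $\pi$ is stationary, $\mu_t$ remains tame. Lemma 5.2 and the bound $2Y_kW_k\le Y_k^2/\Lambda+\Lambda W_k^2$ give
$$y'\le-(2\lambda-1/\Lambda)\,y+C\Lambda^{-3}(H+I)+C\Lambda^4 .$$
By (6.1) and Proposition 5.3,
$$H'\le-\tfrac12I-4\lambda H+C(y+\Lambda).$$
Add $\Lambda$ times the first inequality to the second. For large $L$ we obtain
$$\Phi'\le-\tfrac14I-(2\lambda-C/\Lambda)\,\Phi+C\Lambda^5 .$$
Now integrate, noting that $e^{Ct/\Lambda}$ is bounded on the given interval. ∎

*Proof of Theorem 2.1, upper bound.* Start from any configuration, so that $H(0)\le CL\Lambda$. By (6.2), after a time $C\log\Lambda$ we have $H\le\varepsilon L/\Lambda$. Since $E_\mu(\log f)_+\le H+1$, the event $\{f>e^{\varepsilon L}/2\}$ then has $\mu$-probability at most $2/\Lambda$.

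Condition on the complement of this event. The new law is tame, and it differs from the old one by at most $2/\Lambda$ in total variation. The dynamics cannot increase this difference.

Restart the clock from the tame law. Since $|Y_k|\le CL$, we have $\Phi(0)\le CL\Lambda$. At time $\Lambda/(2\lambda)$, Proposition 6.1 gives $H\le C\Lambda^5$. After a further time $C\log\Lambda$, (6.2) gives $H\le\Lambda^{-2}$. Pinsker's inequality completes the proof. ∎

*Proof of Theorem 2.1, lower bound.* We first construct a tame initial law that excites the slowest mode. Put $a=\Lambda^{-5}$. Let $u_i=\psi_1^L(i)-\bar\psi$, where the constant $\bar\psi$ is chosen so that $\sum_i\bar\eta_iu_i=0$. Let $\tilde P$ be the product geometric law with means $\bar\eta_i(1+au_i)$. Its parameters are $\varphi_i(1+O(a))$, and
$$\tilde E|\eta|=m,\qquad\tilde EY_1=a\sum_i\bar\eta_iu_i^2\ge2c_1aL$$
for some $c_1>0$, because $\psi_1$ is not constant.

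The function $\log(d\tilde P/dP)$ is affine in $\eta$ with slopes $O(a)$. By (4.3), its mean under $\tilde P$ is at most $Ca^2L$. By Lemma 4.1(a), the two inequalities
$$Y_1\ge c_1aL,\qquad\log(d\tilde P/dP)\le Ca^2L$$
hold except with $\tilde P$-probability $4e^{-ca^2L}$. By Lemma 4.1(b), $\tilde P(|\eta|=m)\ge cL^{-2}$. It follows that
$$\pi(Y_1\ge c_1aL)\ge e^{-Ca^2L}.$$

Let $\mu_0=\pi(\,\cdot\mid Y_1\ge c_1aL)$. This law is tame, since $a^2=o(\varepsilon)$. It has $H(0)\le Ca^2L$, so Lemma 4.2 gives $\Phi(0)\le C\Lambda a^2L$.

By Lemma 5.2 and Dynkin's formula,
$$Y_1(t)-e^{-\lambda t}Y_1(0)=\int_0^te^{-\lambda(t-s)}W_1(s)\,ds+\int_0^te^{-\lambda(t-s)}\,dN_s ,$$
where $N$ is a martingale with $d\langle N\rangle_s\le CL\,ds$. The last integral has second moment at most $CL$. For $t\le\Lambda/\lambda$, we bound the other integral by Cauchy–Schwarz, Lemma 5.2 and Proposition 6.1. Its second moment is at most
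$$t\int_0^te^{-2\lambda(t-s)}EW_1(s)^2\,ds\le C\Lambda L\big(\Lambda^{-3}e^{-2\lambda t}\Phi(0)+\Lambda^3\big)\le\frac C\Lambda\big(aLe^{-\lambda t}\big)^2+CL\Lambda^4 .$$

Take $t=(\Lambda-16\log\Lambda)/(2\lambda)$, so that $aLe^{-\lambda t}=\Lambda^3\sqrt L$. Then $e^{-\lambda t}Y_1(0)\ge c_1\Lambda^3\sqrt L$, and the error has second moment at most $CL\Lambda^5$. By Chebyshev's inequality,
$$\mu_t\big(Y_1\ge\tfrac12c_1\Lambda^3\sqrt L\big)\ge1-C/\Lambda .$$
Lemma 4.2 gives $E_\pi Y_1^2\le CL\Lambda$, so the same event has $\pi$-probability at most $C/\Lambda$. The distance from $\mu_t$ to $\pi$ is at most the worst-case distance, which is nonincreasing in time. The lower bound follows. ∎

### 6.1. Special cases

For a totally asymmetric tracer, $q=0$, equations (2.2) and (2.3) reduce to
$$\rho=\frac{1-e^{-v}}v,\qquad\cos\theta-\frac v2\,\frac{\sin\theta}\theta=e^{-v/2}.$$
Thus the cutoff time $t_L$ does not depend on $p$.

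For a weak drive, take $p=1+\epsilon$ and $q=1-\epsilon$. Expanding (2.2) gives $v=2\epsilon(1-\rho)/\rho+O(\epsilon^2)$. Expanding (2.3) near $2\pi$ gives $(2\pi-\theta)^2=\epsilon v+v^2/4+O(\epsilon^3)$. Hence
$$\lambda=4\pi^2-\frac{4\pi\sqrt{1-\rho^2}}{\rho}\,\epsilon+O(\epsilon^2).$$
As $\epsilon\to0$ we recover Lacoin's constant $1/(8\pi^2)$. A weak drive delays mixing, already at first order in the bias.
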